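\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{On the Lower-Bound Universal Portfolio:\\
A Short Proof via Cash and a Single Stock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ryu and Bhatt constructed a confidence sequence for the mean of a bounded
process that approximates Cover's universal portfolio while storing only a
fixed number of empirical moments. This paper gives a short proof of their
main result, for every approximation order and every conjugate prior. After
one change of variables, the proof consists of one derivative, the convexity
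of $(1-m)/m^k$, the AM--GM inequality, and Ville's inequality. It also closes
a gap in the original argument for priors that vary with the candidate mean.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} observations $Y_1,Y_2,\ldots$ in $[0,1]$ whose
conditional means $\E[Y_t\mid Y^{t-1}]$ all equal an unknown $\mu\in(0,1)$,
where $Y^t\triangleq(Y_1,\ldots,Y_t)$. Intervals $I_t$ computed from $Y^t$
form a \emph{confidence sequence} at level $1-\delta$ if
\[
\P\{\exists t\ge1\colon \mu\notin I_t\}\le\delta .
\]
Such intervals remain valid when the data decide the sample size.

One way to obtain them is to gamble against each candidate mean $m$ and to
discard the candidates against which one becomes rich
\cite{Hendriks,WSR,OJ}. Cover's universal portfolio (UP) \cite{Cover} is an
effective gambler, but evaluating its wealth exactly takes longer with every
round. Ryu and Bhatt \cite{RB} avoided this cost with the \emph{lower-bound
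universal portfolio} (LBUP), which uses only $2n$ empirical moments for a
chosen order $n$. Their main result has two parts. The LBUP statistic is at
most the wealth of a mixture portfolio \cite[Theorem~18]{RB}, and the largest
interval around the empirical mean on which it stays below $1/\delta$ is a
confidence sequence \cite[Corollary~19]{RB}.

The purpose of this paper is to prove both parts from scratch by a shorter
route. We first rewrite each constant bet as a portfolio of cash and one
stock. Two observations then suffice.
\begin{enumerate}
\item As a function of the fraction invested, the error of the logarithmic
lower bound has a visibly nonnegative derivative. This replaces the
monotonicity analysis of a normalized Taylor remainder in \cite{RB}.
\item The mixture wealth is a convex function of $m$ divided by an affine
one, and it is at most one at the empirical mean by the AM--GM inequality.
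This replaces the log-convexity lemmas and the combinatorial identity
in \cite{RB}. It also covers nonuniform conjugate priors, for which
log-convexity can fail.
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main}
contains the entire proof. Section~\ref{sec:related} compares it with earlier
work, and Section~\ref{sec:conclusion} concludes. The Appendix records some
by-products that the proof does not use.

\section{Preliminaries}
\label{sec:prelim}

The only substantive result that we quote is the following \cite{Ville}.

\begin{theorem}[Ville's inequality]
\label{thm:ville}
If $(M_t)_{t\ge0}$ is a nonnegative martingale with $M_0=1$, then
$\P\{\exists t\colon M_t\ge1/\delta\}\le\delta$ for every $\delta>0$.
\end{theorem}

We write $\bar x\triangleq1-x$ and
$\bar y^t\triangleq(\bar y_1,\ldots,\bar y_t)$. The definitions below are
those of \cite{RB}, with the parameters collected into vectors.

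\subsection{The Conjugate Family}

Fix an integer $n\ge1$. For
$\theta=(\rho_1,\ldots,\rho_{2n-1},\eta)\in\mathbb R^{2n}$ and $x\in(0,1)$,
let
\[
\phi(x;\theta)\triangleq
x^{\eta}\exp\Bigl(\sum_{k=1}^{2n-1}\rho_k\frac{\bar x^k}{k}\Bigr),
\qquad
Z(\theta)\triangleq\int_0^1\phi(x;\theta)\dd x .
\]
Then $\phi(x;\theta)\phi(x;\theta')=\phi(x;\theta+\theta')$, and $Z(\theta)$
is finite exactly when $\eta>-1$. For data $y^t\in[0,1]^t$ and a candidate
mean $m\in(0,1)$, let
\[
T(z)\triangleq\bigl(z^{2n}-z,\ z^{2n}-z^2,\ \ldots,\ z^{2n}-z^{2n-1},\
z^{2n}\bigr),
\qquad
S(y^t;m)\triangleq\sum_{i=1}^tT\Bigl(1-\frac{y_i}{m}\Bigr).
\]
In \cite{RB}, the vector $S(y^t;m)$ is written
$(\boldsymbol\rho_n(y^t;m),\eta_n(y^t;m))$. Its last entry is nonnegative.

\subsection{The Mixture Wealth and the LBUP Statistic}

Fix any $\theta_1,\theta_2\in\mathbb R^{2n-1}\times(-1,\infty)$, that is, any
hyperparameters for which the normalizing constant
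\[
D(m)\triangleq\bar m\,Z(\theta_1)+m\,Z(\theta_2)
\]
is finite. The \emph{conjugate prior} on bets $b\in(0,1)$ is the probability
density
\[
\pi_m(b)\triangleq\frac1{D(m)}
\begin{cases}
\phi(\bar b/\bar m;\theta_1)&\text{if }b>m,\\
\phi(b/m;\theta_2)&\text{if }b\le m.
\end{cases}
\]
The \emph{mixture wealth}, starting from unit capital, and the \emph{LBUP
statistic} are
\begin{align}
W_t(m)&\triangleq\int_0^1\prod_{i=1}^t
\Bigl(b\frac{y_i}{m}+\bar b\frac{\bar y_i}{\bar m}\Bigr)\pi_m(b)\dd b,
\label{eq:W}\\
\breve h_t(m)&\triangleq
\frac{\bar m\,Z\bigl(\theta_1+S(y^t;m)\bigr)
+m\,Z\bigl(\theta_2+S(\bar y^t;\bar m)\bigr)}{D(m)} .
\label{eq:h}
\end{align}
When $\theta_1=\theta_2=0$, the prior is uniform and $W_t$ is the wealth of
Cover's UP.

\section{The Two-Horse Race as Cash and a Single Stock}
\label{sec:main}

In \eqref{eq:W}, substitute $x=\bar b/\bar m$ on $b>m$ and $x=b/m$ on
$b\le m$. The $i$th factor becomes $x+\bar xy_i/m$ in the first case and
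$x+\bar x\bar y_i/\bar m$ in the second, so $x$ is the fraction of wealth
kept in cash. We obtain $W_t(m)=N_t(m)/D(m)$, where
\begin{equation}
\label{eq:N}
N_t(m)\triangleq
\bar m\int_0^1\phi(x;\theta_1)\prod_{i=1}^t
\Bigl(x+\bar x\frac{y_i}{m}\Bigr)\dd x
\;+\;m\int_0^1\phi(x;\theta_2)\prod_{i=1}^t
\Bigl(x+\bar x\frac{\bar y_i}{\bar m}\Bigr)\dd x .
\end{equation}
Both parts of the main result will be read off from this formula.

\subsection{A Lower Bound on the Wealth}

\begin{lemma}
\label{lem:gain}
For $x\in(0,1)$ and $r\ge0$, we have
$x+\bar xr\ge\phi\bigl(x;T(1-r)\bigr)$.
\end{lemma}

\begin{proof}
Put $z=1-r\le1$. For $v<1$, let $R(v)=\log(1-v)+\sum_{k=1}^{2n-1}v^k/k$, so
that $R'(v)=-v^{2n-1}/(1-v)$ by the geometric sum formula. The logarithm of
the left side minus that of the right side equals $\Delta(\bar x)$, where
$\Delta(u)\triangleq R(uz)-z^{2n}R(u)$. Now $\Delta(0)=0$, and for
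$0\le u<1$,
\begin{equation}
\label{eq:deriv}
\Delta'(u)=u^{2n-1}z^{2n}\Bigl(\frac1{1-u}-\frac1{1-uz}\Bigr)\ge0,
\end{equation}
because $1-uz\ge1-u>0$.
\end{proof}

\begin{theorem}
\label{thm:lb}
For all $y^t\in[0,1]^t$ and $m\in(0,1)$, we have $W_t(m)\ge\breve h_t(m)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gain} to every factor of the two products
in \eqref{eq:N}. The parameters of $\phi$ add under multiplication, so the two
integrals are at least $Z(\theta_1+S(y^t;m))$ and
$Z(\theta_2+S(\bar y^t;\bar m))$, respectively.
\end{proof}

\subsection{The Confidence Sequence}

Fix $\delta\in(0,1)$; for $\delta=1$ the probability bound below says nothing.
Let $\hat\mu_t\triangleq\frac1t\sum_{i=1}^ty_i$, and let $I_t$ be the largest
open interval such that
\begin{equation}
\label{eq:I}
\hat\mu_t\in I_t\subseteq\{m\in(0,1)\colon\breve h_t(m)<1/\delta\}.
\end{equation}
If $\hat\mu_t\in\{0,1\}$, no subinterval of $(0,1)$ contains it, and we
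require instead that $\hat\mu_t$ be an endpoint of $I_t$.

\begin{corollary}
\label{cor:cs}
The interval $I_t$ exists for every $y^t\in[0,1]^t$. If $(Y_t)_{t\ge1}$ is
$[0,1]$-valued with $\E[Y_t\mid Y^{t-1}]=\mu\in(0,1)$ for all $t$, and $I_t$
is computed from $Y^t$, then
\[
\P\{\exists t\ge1\colon\mu\notin I_t\}\le\delta .
\]
\end{corollary}

\begin{proof}
Consider the set
\[
J_t\triangleq\{m\in(0,1)\colon W_t(m)<1/\delta\}
=\{m\in(0,1)\colon\delta N_t(m)-D(m)<0\}.
\]

\emph{$J_t$ is an open interval.} Multiplying out the products in
\eqref{eq:N} shows that $N_t$ is a linear combination of the functions
$\bar m/m^k$ and $m/\bar m^k$, $0\le k\le t$, with nonnegative constant
coefficients. These functions are convex on $(0,1)$, since
$(\bar m/m^k)''=k(k\bar m+1+m)/m^{k+2}\ge0$ and $m/\bar m^k$ is its mirror
image. As $D$ is affine, $\delta N_t-D$ is convex and continuous.

\emph{$J_t$ contains $\hat\mu_t$.} At $m=\hat\mu_t\in(0,1)$, the factors of
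each product in \eqref{eq:N} have arithmetic mean $x+\bar x=1$. By the AM--GM
inequality, both products are at most one, so
$W_t(\hat\mu_t)\le1<1/\delta$. If instead $\hat\mu_t=0$, then every $y_i$ is
zero and \eqref{eq:W} gives $W_t(m)\le\bar m^{-t}$. This tends to one as
$m\to0$, so $0$ is an endpoint of $J_t$. The case $\hat\mu_t=1$ is symmetric.

By Theorem~\ref{thm:lb}, $\breve h_t<1/\delta$ on $J_t$. Thus $J_t$ is one of
the intervals allowed in \eqref{eq:I}. The union of all such intervals is the
largest one, so $I_t$ exists and contains $J_t$.

\emph{$J_t$ contains $\mu$ at all times with probability at least
$1-\delta$.} At $m=\mu$, each factor of the product in \eqref{eq:W} is
nonnegative and has conditional mean $b+\bar b=1$. By Tonelli's theorem,
$W_t(\mu)$ is a nonnegative martingale with $W_0(\mu)=1$, and
Theorem~\ref{thm:ville} finishes the proof.
\end{proof}

\begin{remark}[Complexity]
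Every entry of $S(y^t;m)$ and $S(\bar y^t;\bar m)$ is a sum over $i$ of a
polynomial in $y_i$ of degree at most $2n$. Hence the whole function
$\breve h_t$ is determined by the power sums $\sum_iy_i^j$, $0\le j\le2n$,
which take $O(n)$ storage and $O(n)$ operations per round to maintain. As
in \cite{RB}, evaluating $\breve h_t$ at a point requires one-dimensional
integration but no pass over the data.
\end{remark}

\begin{remark}[Nonuniform priors]
\label{rem:gap}
The proof of \cite[Corollary~19]{RB} relies on \cite[Theorem~13]{RB}, which
shows that the wealth is log-convex in $m$ when the prior does not depend on
$m$. This covers $\theta_1=\theta_2=0$. In general, however, $\pi_m$ varies
with $m$, and $W_t$ need not even be convex; see Appendix~\ref{app:nonconvex}.
Clearing the denominator $D$ is what proves the corollary in the generality
in which it was stated.
\end{remark}

\section{Related Work}
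\label{sec:related}

Confidence sequences go back to Darling and Robbins \cite{DR}, and their
construction by betting was developed in \cite{Hendriks,WSR,OJ}. The LBUP
statistic, its prior, and the statements of Lemma~\ref{lem:gain},
Theorem~\ref{thm:lb}, and Corollary~\ref{cor:cs} are due to Ryu and Bhatt
\cite{RB}. So is the plan of placing the exact confidence interval inside the
approximate one. Theirs is the only previous proof of the result that we know
of, and Table~\ref{tab:compare} compares it with ours step by step.

\begin{table}[ht]
\centering
\caption{The two proofs. Statement numbers refer to \cite{RB}.}
\label{tab:compare}
\begin{tabular}{p{0.18\textwidth}p{0.47\textwidth}p{0.25\textwidth}}
\toprule
\textbf{Step}&\textbf{Ryu and Bhatt}&\textbf{This paper}\\
\midrule
Logarithmic bound&
A normalized remainder, two successive differentiations, and cases by sign
and parity (Lemmas 16, 25, 26)&
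One derivative, Eq.~\eqref{eq:deriv}\\[2pt]
Interval property&
Expansion over binary strings, log-convexity, and H\"older's inequality, for
priors free of $m$ (Theorems 12, 13; Lemmas 22, 23)&
Convexity of $\bar m/m^k$, for all conjugate priors\\[2pt]
Empirical mean&
Maximization over $b$ and an identity for elementary symmetric polynomials
(Lemmas 14, 27)&
AM--GM\\[2pt]
Martingale property&
A characterization of achievable wealth (Proposition 2, Theorem 5,
Corollary 6)&
Tonelli, as is standard\\
\bottomrule
\end{tabular}
\end{table}

Our tools are classical, and several have been used in this area before.
Hendriks \cite{Hendriks} parameterized one-sided bets by the fraction at
risk, mixed over that fraction, combined the two sides with constant weights,
and derived confidence intervals. His Jensen bound on the expected log gain,
applied to the empirical distribution, is our AM--GM step. The cash-and-stock
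market also appears in \cite{RKKJ}. Convexity of a mixture wealth in the
candidate mean is used to obtain intervals, or convex sets, in
\cite{OJ,RB,RW,Orabona}, and the bound $\bar m^{-t}$ on an all-zero path
appears in the proof of \cite[Proposition~11]{Orabona}. We have not seen the
convex-over-affine form \eqref{eq:N} used for this purpose.

The case $n=1$ of Lemma~\ref{lem:gain} is an inequality of Fan, Grama, and Liu
\cite{FGL}, and our proof of the lemma amounts to the textbook integral form
of Taylor's remainder. Sakhi et al.\ \cite{SAAC} derived related higher-moment
bounds for off-policy evaluation. They showed that raising the order helps
when the bet is small, which is the effect seen in Appendix~\ref{app:order}.

\section{Concluding Remarks}
\label{sec:conclusion}

Writing a bet in terms of its cash fraction separates the two things that
LBUP needs. The lower bound is a statement about one round and follows by
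differentiating in that fraction. The interval property is a statement about
$m$ and never uses the form of $\phi$. Consequently, the same proof yields a
confidence sequence for any two nonzero integrable weights on $(0,1)$ that are
nonnegative and do not depend on $m$, and for any pathwise lower bound on the
resulting wealth.

\appendices

\section{Tightness in the Approximation Order}
\label{app:order}

Ryu and Bhatt conjectured, after their Lemma~16, that the one-round bound
tightens monotonically as $n$ grows. Integrating \eqref{eq:deriv} gives its
exact logarithmic error:
\[
\Delta(u)=(1-z)\int_0^u\frac{(sz)^{2n}}{(1-s)(1-sz)}\dd s,
\qquad u=\bar x,\quad z=1-r .
\]
Suppose that the one-round gain $x+\bar xr=1-uz$ is at most $2$. Then
$|sz|<1$ for $0\le s<u$, so the error is nonincreasing in $n$ and tends to
zero. If the gain exceeds $2$, then $sz<-1$ for $s$ near $u$, and the error
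tends to infinity. The conjecture therefore holds precisely for gains of at
most $2$. It fails, for example, at $y=1$, $m=1/4$, $b=5/8$.

The same differentiation recovers \cite[Lemma~25]{RB}. For $\ell\ge1$, the
function $\log(1+v)+\sum_{k=1}^{\ell-1}(-v)^k/k$ vanishes at $0$ and has
derivative $(-v)^{\ell-1}/(1+v)$. Its ratio to $(-v)^\ell/\ell$ is therefore
$-\ell\int_0^1s^{\ell-1}(1+sv)^{-1}\dd s$, which is continuous and strictly
increasing on $(-1,\infty)$.

\section{A Mixture Wealth That Is Not Convex}
\label{app:nonconvex}

Take $t=1$, $y_1=0$, $\theta_1=(0,\ldots,0,4)$, and $\theta_2=0$. Then
$D(m)=(1+4m)/5$, and \eqref{eq:N} gives
\[
W_1(m)=\frac5{1+4m}\Bigl(\frac{\bar m}6+\frac m2+\frac m{2\bar m}\Bigr)
=\frac56\,(1+m-m^2)+O(m^3)\qquad(m\to0).
\]
This rational function is strictly concave near $0$, so it is neither convex
nor log-convex on $(0,1)$.

\end{document}
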